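\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\adh}[1]{\overline{#1}}
\newcommand{\mba}{\overline{M}}
\newcommand{\tra}{\mathbf{tr}\,}
\newcommand{\jac}{\mathrm{jac}\,}

\title[Density in Sobolev spaces of subanalytic manifolds]{A short proof of the density theorem for Sobolev spaces of subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

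\begin{document}

\begin{abstract}
Let $M$ be a bounded subanalytic submanifold of $\R^n$. We give an elementary proof of G.~Valette's theorem on the density in $W^{1,p}(M,Z)$ of the smooth functions that vanish near $Z$ and near the singularities of the frontier, for all $p$ up to and including the codimension of these singularities. The only metric property of $M$ used at singular points is that its intersection with a ball of radius $r$ has volume $O(r^{\dim M})$. The proof is therefore valid in every o-minimal structure. We then show, independently, that resolution of singularities reduces the Sobolev and Morrey embedding theorems on $M$ to the case of convex domains.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the approximation of Sobolev functions on a bounded subanalytic manifold $M$, whose frontier may have arbitrary cusps. The case of large exponents was settled by A.~and G.~Valette \cite{trace}. For small exponents, the main theorem of \cite{V} says that a subset of the frontier of codimension at least $\max(p,2)$ can be ignored when approximating in $W^{1,p}(M)$. In particular, $\cc_0^\infty(M)$ is dense in the kernel of the trace on $W^{1,2}(M)$, which makes the Dirichlet problem well posed. Further applications are given in \cite{neumann}.

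The proof in \cite{V}, the only one that we know of, rests on two substantial results of Lipschitz geometry: the Lipschitz conic structure theorem and the existence of locally bi-Lipschitz trivial stratifications. The first gives Hardy type estimates near a singular point. The second allows an induction in which the strata are cut off one after the other, with a special construction at the critical exponent.

We prove the same statement (Theorem \ref{thm_density}) without any of these. An upper bound on the volume of balls provides a function $f\in W^{1,p}(M)$ that tends to $+\infty$ on the set to be removed. Truncating a given $u$ between $-(j-f)^+$ and $(j-f)^+$ then removes the whole set at once, and the truncations tend to $u$ by dominated convergence. The critical exponent needs no separate treatment, and the shape of the cusps plays no role.

The ingredients come from capacity theory, and we claim only their use to obtain the theorem in full. Describing sets of capacity zero as the poles of Sobolev functions is classical \cite{AH}. The closest precedent is the work of P.~Li and G.~Tian \cite{LT}, who use truncation and cut-off functions to neglect the singular locus of an algebraic variety when $p=2$ (see also \cite{Ru,Yo}). That Minkowski codimension $p$ implies zero $p$-capacity can be found in \cite[Proposition 4.7]{HS}, and F.~Mosca \cite[Section 2.3]{Mo} derives from a volume bound that an isolated subanalytic singularity has zero $2$-capacity. The volume bound itself is standard \cite{YC}.

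The last two sections are independent of the density theorem. They give short proofs of the Sobolev and Morrey embedding theorems of \cite{V} (Theorems \ref{thm_sobolev} and \ref{thm_morrey}), which are obtained there, like the weighted embeddings of \cite{measures}, from the Lipschitz conic structure. Here we do use a deep tool, resolution of singularities, to parametrize $M$ by convex domains of higher dimension. Desingularization was applied to inequalities for smooth functions on subanalytic sets in \cite{PP}, and Sobolev type inequalities for such functions appear in \cite{BoM}. Trading a monomial weight for additional variables is a known device, see \cite{CR}.

\subsection{Some notations}
We fix a bounded subanalytic $\cc^\infty$ submanifold $M$ of $\R^n$, of dimension $m\ge1$, and integrate on it with respect to the Hausdorff measure $\hn^m$. Our notations follow \cite{V}. Thus $\bou(x,r)$ is an open euclidean ball, and $\delta E:=\adh E\setminus E$. As $M$ is locally closed, $\delta M$ is compact. We agree that $\dim\emptyset=-\infty$. The relation $\xi\lesssim\zeta$ means $\xi\le C\zeta$ for a constant $C$, and $\xi\sim\zeta$ means $\xi\lesssim\zeta\lesssim\xi$. The word ``Lipschitz'' refers to the euclidean distance.

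Exponents $p$ are always finite. The space $W^{1,p}(M)$ consists of the $u\in L^p(M)$ whose distributional gradient $\pa u$ is $L^p$, and is normed by $\|u\|_{L^p(M)}+\|\pa u\|_{L^p(M)}$. For a closed set $F\subset\mba$, we write $\cc^\infty_{\mba\setminus F}(\mba)$ for the space of restrictions to $M$ of functions that are $\cc^\infty$ near $\mba$ and vanish on $M$ near $F$. When $F=\delta M$, this is $\cc_0^\infty(M)$.

\section{Subanalytic sets and traces}

\subsection{Finiteness properties}
Globally subanalytic sets and mappings are called {\bf definable}. Every bounded subanalytic set is definable. The density theorem requires two basic facts about these sets \cite{vdD}.
\begin{enumerate}
\item[(D1)] A nonempty definable set $E$ is a finite union of $\cc^1$ submanifolds of dimension at most $\dim E$. Its closure is definable, and $\dim\delta E<\dim E$.
\item[(D2)] The number of connected components of the fibers of a definable mapping is bounded.
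\end{enumerate}

\subsection{The set $\pa M$ and the trace}\label{sect_trace}
Let us recall the definitions of \cite{V}. A point $x\in\delta M$ belongs to $\pa M$ if it has an open neighborhood $U$ in $\R^n$ such that, for each connected component $V$ of $U\cap M$, the set $V\cup(U\cap\delta M)$ is a Lipschitz manifold with boundary $U\cap\delta M$. We call these components the {\bf sheets} at $x$. Since $x$ lies in the closure of each of them, they are finite in number. Note that $\pa M$ is open in $\delta M$.

One says that $M$ is {\bf connected at} $x\in\delta M$ if $M\cap\bou(x,\ep)$ is connected for all small $\ep>0$, and {\bf normal} if this holds at every point of $\delta M$. If $M$ is connected at $x\in\pa M$, there is only one sheet at $x$.

Near $x\in\pa M$, a bi-Lipschitz chart identifies each sheet with a piece of the half-space $H:=\R^{m-1}\times(0,\infty)$. Such charts preserve $W^{1,p}$, so every $u\in W^{1,p}(M)$ has one trace for each sheet. For $Z$ open in $\pa M$, the space $W^{1,p}(M,Z)$ consists of the $u$ all of whose traces vanish on $Z$.

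We shall use three classical properties of a function $v\in W^{1,p}(H)$ with bounded support \cite[Sections 5.3 and 5.5]{Ev}.
\begin{enumerate}
\item[(T1)] It is a limit of Lipschitz functions on $\adh H$ supported in any prescribed neighborhood of its support in $\adh H$.
\item[(T2)] If $\tra v=0$, these functions can be chosen to vanish near the boundary of $H$.
\item[(T3)] The trace commutes with $\max$ and $\min$. (This follows from (T1), since these operations are continuous in $W^{1,p}$.)
\end{enumerate}

\section{Two preliminary estimates}

\begin{lem}\label{lem_volume}
We have $\hn^m(M\cap\bou(x,r))\lesssim r^m$ for $x\in\R^n$ and $r>0$.
\end{lem}

\begin{proof}
Let $\pi$ range over the restrictions to $M$ of the coordinate projections $\R^n\to\R^m$. The Cauchy--Binet formula gives $\sum_\pi(\jac\pi)^2=1$, whence $\sum_\pi\jac\pi\ge1$. A point at which $\jac\pi\ne0$ is isolated in its fiber, so by (D2) each fiber contains at most $L$ such points, for some constant $L$. By the area formula,
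$$\hn^m(M\cap\bou(x,r))\le\sum_\pi\int_{M\cap\bou(x,r)}\jac\pi\le\binom nm L\,(2r)^m.\qedhere$$
\end{proof}

In particular $M$ has finite volume, so that $W^{1,q}(M)$ embeds in $W^{1,p}(M)$ for $p\le q$.

\begin{lem}\label{lem_pole}
Let $K\subset\delta M$ be a nonempty definable set of dimension $k\le m-2$, and let $q:=m-k$. There is a nonnegative $f\in W^{1,q}(M)$ that tends to $+\infty$ at every point of $K$.
\end{lem}

\begin{proof}
By (D1), $K$ is a countable union of sets $K_l$, each of which is a Lipschitz image of $[0,1]^k$. If $f_l$ has the required properties for $K_l$, then $\sum_l2^{-l}f_l/\|f_l\|_{W^{1,q}(M)}$ has them for $K$. It is thus enough to treat one such image $K_l$.

Let $d$ be the distance to $K_l$ and let $D:=e\cdot\mathrm{diam}\,M$. For $r\le D$, we can cover $K_l$ by $O(r^{-k})$ balls of radius $r$. The doubled balls cover $\{d\le r\}$, so Lemma \ref{lem_volume} gives
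$$\hn^m(\{x\in M:d(x)\le r\})\lesssim r^q.$$
On $M$, set $\lambda:=\ln(D/d)\ge1$ and $f_l:=\ln\lambda$. This function is nonnegative, is locally Lipschitz, and tends to $+\infty$ on $K_l$. Since $|\pa d|\le1$, we have $f_l+|\pa f_l|\lesssim e^\lambda/\lambda$. The set $\{i\le\lambda<i+1\}$ has volume $O(e^{-iq})$, and therefore
$$\int_M(f_l+|\pa f_l|)^q\lesssim\sum_{i\ge1}e^{-iq}\Big(\frac{e^i}{i}\Big)^q=\sum_{i\ge1}\frac1{i^q},$$
which is finite because $q\ge2$.
\end{proof}

\section{Density of smooth functions}

\begin{thm}\label{thm_density}
Consider a definable open subset $Z$ of $\pa M$ and a definable set $A$ such that
$$(\delta M\setminus\pa M)\cup\delta Z\subset A\subset\delta M\qquad\mbox{and}\qquad\dim A\le m-2.$$
Put $F:=Z\cup\adh A$, and suppose that $M$ is connected at each point of $\pa M\setminus F$. Then $\cc^\infty_{\mba\setminus F}(\mba)$ is a dense subspace of $W^{1,p}(M,Z)$ for every finite $p$ with $1\le p\le m-\dim A$.
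\end{thm}

\begin{proof}
The set $F$ is closed, since $\delta Z\subset A$. The inclusion of $\cc^\infty_{\mba\setminus F}(\mba)$ in $W^{1,p}(M,Z)$ is clear. Fix $u\in W^{1,p}(M,Z)$.

\smallskip\noindent{\bf Step 1.} {\it We may assume that $u$ vanishes near $\adh A$.}

There is nothing to prove if $A$ is empty. Otherwise, Lemma \ref{lem_pole} applied to $\adh A$ provides $f\in W^{1,p}(M)$. For $j\in\N$, set
$$g_j:=\max(j-f,0),\qquad u_j:=\max\big(-g_j,\min(u,g_j)\big).$$
The function $u_j\in W^{1,p}(M)$ vanishes near $\adh A$, because $g_j$ does. The traces of $g_j$ are nonnegative and those of $u$ vanish on $Z$, so $u_j\in W^{1,p}(M,Z)$ by (T3).

Almost everywhere, $|u-u_j|\le|u|$ and $|\pa u_j|\le|\pa u|+|\pa f|$. Outside the set $E_j:=\{|u|+f>j\}$ we have $u_j=u$, and hence $\pa u_j=\pa u$ almost everywhere. It follows that
$$\|u-u_j\|_{W^{1,p}(M)}\le\|u\|_{L^p(E_j)}+2\|\pa u\|_{L^p(E_j)}+\|\pa f\|_{L^p(E_j)}.$$
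The sets $E_j$ decrease to a null set, so the right-hand side tends to $0$.

\smallskip
The two remaining steps are routine, as they involve no singular point. Let $\mathcal L$ be the space of Lipschitz functions on $\mba$ that vanish near $F$. By compactness, a locally Lipschitz function on $\mba$ is Lipschitz.

\smallskip\noindent{\bf Step 2.} {\it The function $u$ is a limit of elements of $\mathcal L$.}

The closure of the support of $u$ is a compact subset of $\mba\setminus\adh A\subset M\cup\pa M$. By a partition of unity, we may suppose that $u$ is supported in a small ball centered at a point $x$ of this set. There are three cases.
\begin{itemize}
\item If $x\in M$, we mollify $u$ in a chart of $M$.
\item If $x\in Z$, we take the ball so small that it meets $\delta M$ only inside $Z$. By (T2), the restriction of $u$ to each sheet is a limit of Lipschitz functions with compact support in that sheet.
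\item If $x\in\pa M\setminus F$, there is only one sheet at $x$. Its chart is thus defined on a neighborhood of $x$ in $\mba$, which we may take disjoint from $F$, and (T1) applies.
\end{itemize}
In each case the approximations, extended by zero, belong to $\mathcal L$.

\smallskip\noindent{\bf Step 3.} {\it Every $w\in\mathcal L$ is a limit of elements of $\cc^\infty_{\mba\setminus F}(\mba)$.}

Extend $w$ to a Lipschitz function on $\R^n$, and multiply it by an element of $\cc_0^\infty(\R^n\setminus F)$ equal to $1$ on the support of $w$. For small $\ep$, the mollifications $w_\ep$ of this extension in $\R^n$ vanish near $F$. They are uniformly Lipschitz and converge uniformly to $w$ on $M$. Hence they are bounded in the reflexive space $W^{1,2p}(M)$, and converge weakly to $w$ there. By Mazur's lemma, convex combinations of the $w_\ep$ converge to $w$ in $W^{1,2p}(M)$, and so in $W^{1,p}(M)$.
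\end{proof}

The set $\delta M\setminus\pa M$ is closed, and is known to be definable of codimension $\mathbf p_M\ge2$ in $\mba$ (see \cite{V}; this was not used above). Taking it as $A$, with $Z=\pa M$ or $Z=\emptyset$, we recover:

\begin{cor}
Let $1\le p\le\mathbf p_M$. Then $\cc_0^\infty(M)$ is dense in $W^{1,p}(M,\pa M)$. If $M$ is connected at each point of $\pa M$, the restrictions of smooth functions on $\R^n$ vanishing near $\delta M\setminus\pa M$ are dense in $W^{1,p}(M)$.
\end{cor}

\begin{rem}
Subanalyticity entered the proof of Theorem \ref{thm_density} only through (D1) and (D2). The theorem therefore holds in every o-minimal expansion of the real field. This includes the structures that are not polynomially bounded, in which the Lipschitz conic structure theorem is false \cite{V}.
\end{rem}

\section{Sobolev embeddings}

We need two forms of Hironaka's desingularization \cite{Hi}. Call an analytic function {\bf monomial} if it is the product of a monomial in the coordinates by a nowhere vanishing analytic function.
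\begin{enumerate}
\item[(H1)] A compact subanalytic set of dimension $m$ is the image of a compact analytic manifold of dimension $m$ under an analytic mapping \cite[Theorem 0.1]{BM88}.
\item[(H2)] Let $G\not\equiv0$ be an analytic germ at a point of $\R^m$. This point has a neighborhood $W$ for which there are an analytic $m$-manifold $W'$ and a proper analytic surjection $\sigma:W'\to W$ such that $G\circ\sigma$ and $\det D\sigma$ are both monomial in suitable coordinates centered at any given point of $W'$ \cite[Theorem 1.10]{BM97}, \cite[Theorem 2.3]{Wa}.
\end{enumerate}

\begin{pro}\label{pro_model}
For some $N$, there are bounded convex definable open sets $Q_1,\dots,Q_l\subset\R^N$ with disjoint closures and union $Q$, and a mapping $\Phi:\adh Q\to\mba$ which extends analytically near $\adh Q$, such that $\Phi(Q)\subset M$ and
\begin{equation}\label{eq_model}
\int_Qg\circ\Phi\sim\int_Mg\qquad\mbox{for all Borel functions }g\ge0\mbox{ on }M.
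\end{equation}
\end{pro}

\begin{proof}
Let $\rho:\mba\to\R$ be the distance to $\delta M$ (with $\rho:=1$ if $\delta M=\emptyset$). By (H1), the graph of $\rho$ is the image of an analytic mapping $(\psi,h):Y\to\R^n\times\R$, with $Y$ compact of dimension $m$. Thus $\psi(Y)=\mba$ and $\psi^{-1}(M)=\{h\ne0\}$. In the charts of $Y$, consider the analytic functions $J:=\det({}^tD\psi\,D\psi)$ and $G:=hJ$. By (D1) and the area formula, $\psi(\{G=0\})$ is $\hn^m$-null. We may therefore discard the components of $Y$ on which $G\equiv0$, as well as any of lower dimension.

Apply (H2) to $G$ at every point of $Y$. A germ that divides a monomial germ is monomial, so $h\circ\sigma$ and $J\circ\sigma$ are locally monomial too. By compactness, the images of finitely many coordinate cubes on which this holds cover $Y$. Cutting these cubes into orthants and rescaling, we get finitely many mappings $\varphi=\psi\circ\sigma$, analytic near $[0,1]^m$, with the following properties. The sets $\varphi((0,1)^m)$ lie in $M$ and cover it up to a null set, and
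$$(\jac\varphi)^2=(J\circ\sigma)(\det D\sigma)^2\sim t_1^{b_1}\cdots t_m^{b_m}\quad\mbox{on }(0,1)^m,$$
for some integers $b_i\ge0$ depending on $\varphi$. On $(0,1)^m$ each $\varphi$ is a definable immersion, so its fibers have bounded cardinality by (D2). The area formula yields
\begin{equation}\label{eq_weights}
\int_Mg\sim\sum_\varphi\int_{(0,1)^m}g(\varphi(t))\,t_1^{b_1/2}\cdots t_m^{b_m/2}\,dt.
\end{equation}
Now attach to each $\varphi$ the convex set and the mapping
$$Q_\varphi:=\prod_{i=1}^m\{y_i\in(0,\infty)^{b_i+2}:|y_i|<1\},\qquad\Phi(y):=\varphi(|y_1|^2,\dots,|y_m|^2).$$
In polar coordinates, $\int_{Q_\varphi}g\circ\Phi$ is a positive constant times the corresponding term of (\ref{eq_weights}). It remains to multiply the $Q_\varphi$ by unit cubes to equalize their dimensions, and to translate them apart.
\end{proof}

\begin{thm}\label{thm_sobolev}
Let $N$ be as in Proposition \ref{pro_model} and let $1\le p\le q\le p+\frac1N$. Then $\alpha:=N(\frac1p-\frac1q)$ satisfies $0\le\alpha<1$ and $\alpha\le N(q-p)$, the space $W^{1,p}(M)$ embeds compactly in $L^q(M)$, and
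$$\|u\|_{L^q(M)}\lesssim\|u\|_{L^p(M)}^{1-\alpha}\,\|u\|_{W^{1,p}(M)}^\alpha\qquad\mbox{for }u\in W^{1,p}(M).$$
\end{thm}

\begin{proof}
The bounds on $\alpha$ follow from $\alpha=N(q-p)/(pq)$. For smooth $u$ we have $|\pa(u\circ\Phi)|\lesssim|\pa u|\circ\Phi$ on $Q$. By (\ref{eq_model}) and the density of smooth functions in $W^{1,p}(M)$ (Meyers--Serrin), for all $u\in W^{1,p}(M)$ and all finite $s\ge1$,
\begin{equation}\label{eq_pullback}
\|u\circ\Phi\|_{W^{1,p}(Q)}\lesssim\|u\|_{W^{1,p}(M)},\qquad\|u\circ\Phi\|_{L^s(Q)}\sim\|u\|_{L^s(M)}.
\end{equation}
Since $\alpha<1$, the inequality and the compactness are classical on each bounded convex domain $Q_i\subset\R^N$ \cite[Theorems 5.8 and 6.3]{AF}. By (\ref{eq_pullback}), both pass to $M$.
\end{proof}

\section{Morrey's embedding}

Two more standard facts are needed. First, two points in the same connected component of a bounded definable set are joined in it by a definable arc, which is piecewise $\cc^1$ and of finite length \cite{vdD}. Second, if $\xi$ and $\zeta$ are continuous definable functions on a compact set and $\zeta^{-1}(0)\subset\xi^{-1}(0)$, then $|\xi|^\nu\lesssim|\zeta|$ for some $\nu\ge1$ (\L ojasiewicz's inequality \cite[Theorem 6.4]{BM88}).

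\begin{thm}\label{thm_morrey}
Suppose $M$ normal. There is $\alpha>0$ such that $W^{1,p}(M)$ embeds compactly in the H\"older space $\cc^{0,\alpha}(M)$ for every $p\ge2N$.
\end{thm}

\begin{proof}
As $M$ has finite volume, we may take $p=2N$. Let $u$ be a smooth function on $M$ with $\|u\|_{W^{1,p}(M)}\le1$. By (\ref{eq_pullback}) and Morrey's theorem on convex domains \cite[Theorem 4.12]{AF}, $u\circ\Phi$ extends to a function $v$ on $\adh Q$ with $\|v\|_{\cc^{0,1/2}(\adh Q)}\lesssim1$. Note that $\Phi(Q)$ is dense in $M$, by (\ref{eq_model}), so that $u$ is bounded by $\sup|v|$.

\smallskip\noindent{\bf Step 1.} {\it The function $v$ takes finitely many values on each fiber of $\Phi$.}

By (D2), it suffices to show that $v(\gamma(0))=v(\gamma(1))$ for every definable arc $\gamma:[0,1]\to\adh{Q_i}$ on which $\Phi$ is constant. For $y\in Q_i$ and $\ep\in(0,1)$, the arc $\gamma_{\ep,y}:=(1-\ep)\gamma+\ep y$ lies in $Q_i$. Since $D\Phi$ is Lipschitz and $D_{\gamma(s)}\Phi(\gamma'(s))=0$, we have $|(\Phi\circ\gamma_{\ep,y})'|\lesssim\ep|\gamma'|$. Hence
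\begin{align*}
\int_{Q_i}|v(\gamma_{\ep,y}(1))-v(\gamma_{\ep,y}(0))|\,dy
&\lesssim\ep\int_0^1|\gamma'(s)|\int_{Q_i}|\pa u|\big(\Phi(\gamma_{\ep,y}(s))\big)\,dy\,ds\\
&\lesssim\ep^{1-N/p}\int_0^1|\gamma'(s)|\,ds,
\end{align*}
by H\"older's inequality, the substitution $y\mapsto\gamma_{\ep,y}(s)$, and (\ref{eq_model}). Letting $\ep\to0$ proves the claim.

\smallskip\noindent{\bf Step 2.} {\it The function $v$ is constant on each fiber $\Phi^{-1}(x)$.}

For $x\in M$, this follows from the continuity of $u$. For $x\in\delta M$ and small $r$, the closure $I_r$ of $u(M\cap\bou(x,r))$ is a compact interval, because $M$ is normal. As $Q$ is dense in $\adh Q$ and $\Phi(Q)$ is dense in $M$,
$$v(\Phi^{-1}(x))\subset I_r\subset v\big(\Phi^{-1}(\adh{\bou(x,r)})\big).$$
By compactness, $v(\Phi^{-1}(x))=\bigcap_rI_r$ is an interval. By Step 1, it is a point.

\smallskip\noindent{\bf Step 3.} {\it Conclusion.}

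Let $\Delta:=\{(y,z)\in\adh Q\times\adh Q:\Phi(y)=\Phi(z)\}$. The function $v(y)-v(z)$ is $\frac12$-H\"older and vanishes on $\Delta$. By \L ojasiewicz's inequality, there is $\nu$ independent of $u$ such that, for $y,z\in Q$,
$$|u(\Phi(y))-u(\Phi(z))|\lesssim\mathrm{dist}((y,z),\Delta)^{1/2}\lesssim|\Phi(y)-\Phi(z)|^{1/(2\nu)}.$$
Thus $\|u\|_{\cc^{0,1/(2\nu)}(M)}\lesssim1$, and by density $W^{1,p}(M)$ embeds continuously in $\cc^{0,1/(2\nu)}(M)$. By the Arzel\`a--Ascoli theorem, any positive $\alpha<1/(2\nu)$ will do.
\end{proof}

\begin{rem}
When $M$ is not normal, one gets H\"older continuity for the inner metric exactly as in \cite{V}, by applying Theorem \ref{thm_morrey} to the normalization constructed in \cite{trace}.
\end{rem}

\end{document}
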